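\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[a4paper, margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nr}{\mathrm{N}}
\newcommand{\co}{\mathcal{O}}
\DeclareMathOperator\Tr{Tr}

\title{The lifting problem up to quintic fields, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, computer-free proof of the theorem of Kala and Yatsyna that $\Q$, $\Q(\sqrt5)$, and $\Q(\zeta_7+\zeta_7^{-1})$ are the only totally real fields of degree at most 5 over which some quadratic form with rational integer coefficients is universal. The original proof runs through millions of polynomials. We show instead that over a field with such a form, nonunits are large both in norm and in length. A shortest integer $x$ outside $\Q(\sqrt5)$ is then a unit, and so are $x+1$ and $x-1$. In degrees 4 and 5 this leads to just ten polynomials, each of which is excluded in one line.
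\end{abstract}

\section{Introduction}

Lagrange's four-square theorem rarely survives the passage from $\Q$ to a totally real number field $K$. In 1941, Maa{\ss} \cite{Ma} found that over $K=\Q(\sqrt5)$ already three squares are \textit{universal}, i.e., they represent every totally positive integer of $K$. Four years later, Siegel \cite{Si2} showed that no further totally real field has a universal sum of squares, however many squares are allowed.

The \textit{lifting problem} of Kala--Yatsyna \cite{KY1} asks what happens when sums of squares are replaced by arbitrary \textit{$\Z$-forms}, that is, positive definite forms $\sum_{i\le j}a_{ij}X_iX_j$ with $a_{ij}\in\Z$. They solved it for quadratic fields and, using Siegel's formula for $\zeta_K(-1)$, for fields of degrees $3,4,5,7$ with principal codifferent. Kim--Lee \cite{KL} then treated all cubic and biquadratic fields by geometry of numbers. Finally, Kala--Yatsyna \cite[Theorem~1.2]{KY2} obtained the complete answer up to degree five, and our goal is a simple proof of their result.

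\begin{theorem}[Kala--Yatsyna]\label{thm:main}
A totally real number field of degree $d\le5$ admits a universal $\Z$-form exactly when it is isomorphic to one of
\begin{equation}\label{eq:list}
\Q,\qquad \Q(\sqrt5),\qquad \Q(\zeta_7+\zeta_7^{-1}).
\end{equation}
\end{theorem}

As in \cite{KY2}, the task is to exclude all other fields. Indeed, the forms $X^2+Y^2+Z^2+W^2$, $X^2+Y^2+Z^2$, and $X^2+Y^2+Z^2+W^2+XY+XZ+XW$ were already known to be universal over the respective fields \eqref{eq:list}, by Lagrange, \cite{Ma}, and \cite[Theorem~1.2]{KY1}.

The proof in \cite{KY2} starts from a theorem of Mordell and Ko, which implies that all elements of $2\co_K^+$ are sums of squares. The fields with this weaker property are then classified \cite[Theorem~1.1]{KY2} by a computer search through about $190\,000$ quartic and nearly ten million quintic polynomials. Eight fields remain, and a second computation removes five of them by means of a parity condition on the squares.

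We keep the first step, but we use the parity condition from the very beginning. Thus we consider the following property of $K$:
\begin{equation}\label{eq:D}\tag{D}
\begin{gathered}
\text{for every }\alpha\in\co_K^+\text{ there are }n\ge1\text{ and }x_1,\dots,x_n\in\co_K\text{ such that}\\
2\alpha=x_1^2+\dots+x_n^2\qquad\text{and}\qquad x_1+\dots+x_n\in2\co_K.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:D}
A totally real number field of degree $d\le5$ that satisfies \eqref{eq:D} is isomorphic to one of the fields \eqref{eq:list}.
\end{theorem}

The point is that under \eqref{eq:D}, every nonzero nonunit $y$ has a divisor of one of two explicit shapes. These give lower bounds for $|\Nr(y)|$ and $\Tr(y^2)$ (Propositions~\ref{prop:norm} and \ref{prop:trace}). By the trace bound, the minimal polynomial of a shortest integer outside $\Q(\sqrt5)$ takes the values $\pm1$ at $-1,0,1$. Very few such polynomials are compatible with both bounds.

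The auxiliary classification \cite[Theorem~1.1]{KY2} is thus bypassed. We do not reprove it for fields of even discriminant, but its other half comes for free.

\begin{corollary}\label{cor:odd}
Let $K$ be a totally real number field of degree $d\le5$ and odd discriminant. Then $2\co_K^+$ consists of sums of integral squares exactly when $K$ is isomorphic to one of the fields \eqref{eq:list}.
\end{corollary}

Let us point out the ideas that we borrow. The reduction to \eqref{eq:D} appears, in matrix form, in \cite[Section~4]{KY2}. The use of units of all signatures, of descent through square roots, and of elements of least trace outside a subfield goes back to Siegel \cite{Si2}; his method is also behind the recent proof of Kitaoka's conjecture by Kala--Kominers--Oller--Yatsyna \cite{KKOY}. That a universal $\Z$-form forces units of all signatures (for $d\le43$) is \cite[Corollary~4.5]{KY1}. Closest to our argument is that of Kim--Lee \cite[Section~4]{KL}, who showed that in a cubic field with a universal $\Z$-form, several consecutive translates of a shortest irrational integer are units, and then listed the possible minimal polynomials. They obtained these units from the geometry of a planar lattice. Our two bounds replace this step and hold in every degree.

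Section~\ref{s:2} collects notation and the two classical theorems on which we rely. We prove the bounds for nonunits in Section~\ref{s:3}. In Section~\ref{s:4} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:odd} from Theorem~\ref{thm:D}, and prove the latter for $d\le3$. Sections~\ref{s:5} and \ref{s:6} deal with the quartic and quintic fields.

\section{Generalities}\label{s:2}

Throughout, $K\subset\R$ is a totally real number field of degree $d$, and $\Nr$ and $\Tr$ are the norm and trace from $K$ to $\Q$. We write $\co_K$ for the ring of integers and $\co_K^+$ for the set of \textit{totally positive} integers, i.e., those whose conjugates are all positive. The \textit{signature} of a nonzero element is the vector of signs of its $d$ conjugates. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\Tr(y^2)\ge d\qquad\text{for all nonzero }y\in\co_K.
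\end{equation}
The same inequality gives the following standard estimate (cf.\ \cite[3.1]{OM}).

\begin{lemma}\label{lemma:sum}
If $\beta=\beta_1+\dots+\beta_n$ with $\beta_i\in\co_K^+$, then $\Nr(\beta)\ge n^d$.
\end{lemma}

\begin{proof}
Sum the inequalities $\Nr(\beta)^{-1/d}\le\Nr(\beta_i/\beta)^{1/d}\le\frac1d\Tr(\beta_i/\beta)$ over $i$.
\end{proof}

We shall use two classical results.

\begin{theorem}[Mordell \cite{Mo}, Ko \cite{Ko}]\label{thm:MK}
A positive definite quadratic form in at most five variables whose Gram matrix has entries in $\Z$ is a sum of squares of linear forms with coefficients in $\Z$.
\end{theorem}

This extends to positive semidefinite forms, for such a form on $\Z^r$ factors through the quotient by its radical, which is free of rank at most $r$ and positive definite.

\begin{theorem}[Siegel {\cite[Theorem~III]{Si1}}]\label{thm:siegel}
If $\gamma\in\co_K^+$ is different from $1$ and $(3\pm\sqrt5)/2$, then $\Tr(\gamma)>\frac32d$.
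\end{theorem}

Finally, if $K=\Q(x)$ and $f$ is the minimal polynomial of $x$, then $|\Nr(x-k)|=|f(k)|$ for $k\in\Z$. Likewise, $\Nr(h(x))=f(r)f(r')$ for a monic quadratic polynomial $h\in\Z[X]$ with roots $r,r'$.

\section{Lower bounds for nonunits}\label{s:3}

In this section $K$ satisfies \eqref{eq:D}, and its degree is arbitrary. We begin with the only place where the parity condition is used.

\begin{lemma}\label{lemma:shapes}
If $\alpha\in\co_K^+$ is not a square in $\co_K$, then at least one of the following holds:
\begin{itemize}
\item[\rm(A)] $\alpha=-(uv+vw+wu)$ for some nonzero $u,v,w\in\co_K$ with $u+v+w=0$;
\item[\rm(B)] $2\alpha=x_1^2+\dots+x_n^2$ for some $n\ge4$ and nonzero $x_1,\dots,x_n\in\co_K$.
\end{itemize}
In both cases, $\Nr(\alpha)\ge(27/4)^{d/3}$.
\end{lemma}

\begin{proof}
Take a representation as in \eqref{eq:D}. If at least four of the $x_i$ are nonzero, we have (B). Otherwise we can assume that $n=3$, by adding or omitting zeros. Then the four numbers
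\[
\frac{x_1+x_2+x_3}2,\qquad\frac{x_1-x_2-x_3}2,\qquad\frac{-x_1+x_2-x_3}2,\qquad\frac{-x_1-x_2+x_3}2
\]
lie in $\co_K$, their sum is $0$, and the sum of their squares is $2\alpha$. So at least two of them are nonzero. If exactly two were, they would be opposite and $\alpha$ would be a square. If exactly three are nonzero, we get (A), and if all four are, we get (B).

In case (A), the polynomial $(X-u)(X-v)(X-w)=X^3-\alpha X-uvw$ has real roots in every embedding of $K$. Hence all conjugates of its discriminant $4\alpha^3-27(uvw)^2$ are nonnegative, and $\Nr(\alpha)^3\ge(27/4)^d\,\Nr(uvw)^2\ge(27/4)^d$. In case (B), Lemma~\ref{lemma:sum} gives $\Nr(2\alpha)\ge4^d$, and so $\Nr(\alpha)^3\ge8^d$.
\end{proof}

\begin{prop}\label{prop:norm}
Every nonzero nonunit $y\in\co_K$ can be written as $y=z\alpha$, where $z\in\co_K$ and $\alpha\in\co_K^+$ satisfies {\rm(A)} or {\rm(B)}. Moreover, $|\Nr(y)|\ge(27/4)^{d/3}$; in particular,
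\[
|\Nr(y)|\ge13\ \text{ if }d=4,\qquad\text{and}\qquad|\Nr(y)|\ge25\ \text{ if }d=5.
\]
\end{prop}

\begin{proof}
By the norm bound in Lemma~\ref{lemma:shapes}, every totally positive unit is a square. So the signature map $\co_K^\times/(\co_K^\times)^2\to\{\pm1\}^d$ is injective. Both groups have order $2^d$ by Dirichlet's unit theorem, and thus there are units of all signatures.

Among the nonunit divisors of $y$, choose $\alpha$ with the least $|\Nr(\alpha)|$. After multiplying by a unit, we can assume that $\alpha$ is totally positive. It is not a square, for its square root would be a nonunit divisor of $y$ of smaller absolute norm. Now Lemma~\ref{lemma:shapes} applies to $\alpha$. For the last assertion, note that $(27/4)^4>12^3$ and $(27/4)^5>24^3$.
\end{proof}

The same factorization expresses $y^2$ in terms of many squares, which yields our key estimate.

\begin{prop}\label{prop:trace}
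Let $F\subsetneq K$ be a subfield and let $T=\min\{\Tr(x^2):x\in\co_K\setminus F\}$. If $y\in\co_K\setminus F$ is not a unit, then
\[
\Tr(y^2)\ge\min\left(2T+d,\ \frac{3T+5d}2\right).
\]
\end{prop}

\begin{proof}
Write $y=z\alpha$ as in Proposition~\ref{prop:norm}.

In case (A), put $p_1=zvw$, $p_2=zwu$, $p_3=zuv$. These are nonzero integers with
\[
p_1+p_2+p_3=-y,\qquad\frac1{p_1}+\frac1{p_2}+\frac1{p_3}=0,\qquad\text{and hence}\qquad y^2=p_1^2+p_2^2+p_3^2.
\]
If two of the $p_i$ were in $F$, then so would be the third by the second equation, and then $y\in F$ by the first. Thus at least two of them lie outside $F$, and \eqref{eq:amgm} gives $\Tr(y^2)\ge2T+d$.

In case (B), put $p_{ij}=zx_ix_j$ for $1\le i,j\le n$. These are nonzero integers with
\[
2y=\sum_ip_{ii}\qquad\text{and}\qquad4y^2=\sum_{i,j}p_{ij}^2.
\]
As $y\notin F$, we can assume that $p_{11}\notin F$. Let $J$ be the set of $j\in\{2,3,4\}$ for which $p_{1j}=p_{j1}$ lies in $F$, and let $s=|J|$. For all $j,k\in J$, including $j=k$, we have $p_{jk}=p_{1j}p_{1k}/p_{11}\notin F$. So among the sixteen entries $p_{ij}$ with $i,j\le4$, at least
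\[
1+2(3-s)+s^2=6+(s-1)^2\ge6
\]
lie outside $F$. Using \eqref{eq:amgm} for the other ten, we get $4\Tr(y^2)\ge6T+10d$.
\end{proof}

\section{$\Z$-forms and consecutive units}\label{s:4}

From now on, $d\le5$. Let us first explain why it suffices to prove Theorem~\ref{thm:D}.

\begin{proof}[Proof of Theorem $\ref{thm:main}$ and Corollary $\ref{cor:odd}$, assuming Theorem $\ref{thm:D}$]
Let $Q$ be a $\Z$-form of rank $r$ that is universal over $K$, and let $\omega_1,\dots,\omega_d$ be an integral basis. Given $\alpha\in\co_K^+$, there are vectors $v_j\in\Z^r$ with $\alpha=Q(\sum_j\omega_jv_j)$. The form $2Q(\sum_jX_jv_j)$ in $d\le5$ variables is positive semidefinite and has an integer Gram matrix. By Theorem~\ref{thm:MK},
\[
2Q\Big(\sum_jX_jv_j\Big)=\sum_i\Big(\sum_jm_{ij}X_j\Big)^2\qquad\text{for some }m_{ij}\in\Z.
\]
The coefficient of $X_j^2$ is $\sum_im_{ij}^2=2Q(v_j)$, and so $\sum_im_{ij}$ is even for each $j$. Therefore the integers $x_i=\sum_jm_{ij}\omega_j$ are as required in \eqref{eq:D}, and Theorem~\ref{thm:D} shows that $K$ is one of the fields \eqref{eq:list}. Together with the three universal forms recalled in the Introduction, this proves Theorem~\ref{thm:main}.

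In particular, the fields \eqref{eq:list} satisfy \eqref{eq:D}, which gives one implication of the corollary. For the other one, note that $2\alpha=\sum x_i^2$ implies $(\sum x_i)^2\in2\co_K$. If the discriminant is odd, then $2\co_K$ is a product of distinct primes, so $\sum x_i\in2\co_K$ and Theorem~\ref{thm:D} applies.
\end{proof}

We turn to the proof of Theorem~\ref{thm:D}. Let $K$ satisfy \eqref{eq:D} and put $F=K\cap\Q(\sqrt5)$. If $K=F$, there is nothing to prove. Otherwise, for the rest of the paper we fix $x\in\co_K\setminus F$ with the least possible $\Tr(x^2)$, choose its sign so that $\Tr(x)\ge0$, and put
\[
T=\Tr(x^2),\qquad a=\Tr(x).
\]
Minimality gives $\Tr((x-1)^2)=T-2a+d\ge T$. Further, Theorem~\ref{thm:siegel} applies to $x^2$, since the square roots of $1$ and $(3\pm\sqrt5)/2$ lie in $\Q(\sqrt5)$. Thus
\begin{equation}\label{eq:aT}
0\le a\le\tfrac12d\qquad\text{and}\qquad T>\tfrac32d.
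\end{equation}

\begin{prop}\label{prop:units}
We have $d\ge3$ and $K=\Q(x)$. The minimal polynomial of $x$ is
\[
f=(X^3-X)\,q+g,
\]
where $q\in\Z[X]$ is monic of degree $d-3$, and $g=g_2X^2+g_1X+g_0$ is one of
\begin{equation}\label{eq:g}
\pm1,\qquad\pm(X^2+X-1),\qquad\pm(X^2-X-1),\qquad\pm(2X^2-1).
\end{equation}
\end{prop}

\begin{proof}
For $k=-1,0,1$, the inequalities \eqref{eq:aT} give
\[
\Tr((x-k)^2)\le T+2d<\min\left(2T+d,\ \frac{3T+5d}2\right).
\]
By Proposition~\ref{prop:trace}, $x-k$ is a unit, and so $f(k)=\pm1$. The remainder $g$ of $f$ modulo $X^3-X$ is determined by these three values, and the eight choices of signs give the eight polynomials \eqref{eq:g}.

If $f$ were quadratic, then $f=g=X^2\pm X-1$ and $x\in F$. As $x\notin\Q$, we conclude that $\deg f\ge3$. Since $\deg f$ divides $d\le5$, it equals $d$.
\end{proof}

This already settles the cubic case.

\begin{corollary}\label{cor:cubic}
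If $d=3$, then $K=\Q(\zeta_7+\zeta_7^{-1})$.
\end{corollary}

\begin{proof}
Here $f=X^3+g_2X^2+(g_1-1)X+g_0$, and so $a=-g_2$ and $T=a^2+2-2g_1$. By \eqref{eq:aT} we have $a\in\{0,1\}$ and $T\ge5$. As $|g_1|\le1$, this forces $a=1$ and $g_1=-1$. Thus $g=-(X^2+X-1)$ and $f=X^3-X^2-2X+1$, which is the minimal polynomial of $-(\zeta_7+\zeta_7^{-1})$.
\end{proof}

\section{The quartic case}\label{s:5}

\begin{prop}\label{prop:quartic}
No totally real quartic field satisfies \eqref{eq:D}.
\end{prop}

\begin{proof}
Let $d=4$. Comparing coefficients, we get $q=X-a$ and $T=a^2+2-2g_2$. By \eqref{eq:aT} we have $a\in\{0,1,2\}$ and $T\ge7$. Hence either $a=1$ and $g_2=-2$, or $a=2$ and $g_2<0$. In each of the four resulting cases, there is a nonunit $y$ whose norm is too small for Proposition~\ref{prop:norm}:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$a$ & $g$ & $f$ & $y$ & $|\Nr(y)|$\\
\hline
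$1$ & $1-2X^2$ & $X^4-X^3-3X^2+X+1$ & $x+2$ & $11$\\
$2$ & $1-2X^2$ & $X^4-2X^3-3X^2+2X+1$ & $x-2$ & $7$\\
$2$ & $1-X-X^2$ & $X^4-2X^3-2X^2+X+1$ & $x-2$ & $5$\\
$2$ & $1+X-X^2$ & $X^4-2X^3-2X^2+3X+1$ & $x^2+x-1$ & $11$\\
\hline
\end{tabular}
\end{center}
In the last row we used that $f\equiv3-2X$ modulo $X^2+X-1$, and that the roots $r,r'$ of $X^2+X-1$ satisfy $(3-2r)(3-2r')=9+6-4=11$.
\end{proof}

\section{The quintic case}\label{s:6}

Let now $d=5$. Then $q=X^2-aX-b$ for some $b\in\Z$, and $T=a^2+2b+2$. It is convenient to replace $b$ by $c=q(2)=4-2a-b$, so that
\begin{equation}\label{eq:quintic}
T=a^2-4a+10-2c,\qquad f(2)=6c+g(2),\qquad f(-2)=-6c-24a+g(-2).
\end{equation}
By \eqref{eq:aT} we have $a\in\{0,1,2\}$ and $T\ge8$. Therefore
\begin{equation}\label{eq:c}
c\le1\ \text{ if }a=0,\qquad\text{and}\qquad c\le-1\ \text{ if }a=1,2.
\end{equation}
Let us also record that the polynomials \eqref{eq:g} have, in the same order,
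\begin{equation}\label{eq:values}
(g(2),g(-2))=\pm(1,1),\qquad\pm(5,1),\qquad\pm(1,5),\qquad\pm(7,7).
\end{equation}
To determine $c$ we need one more unit, and here our two bounds complement each other.

\begin{lemma}\label{lemma:two}
The integer $x-2$ is a unit, i.e., $f(2)=\pm1$.
\end{lemma}

\begin{proof}
If $c\ge-2$, then $|c|\le2$ by \eqref{eq:c}. So $|\Nr(x-2)|=|f(2)|\le12+7<25$, and $x-2$ is a unit by Proposition~\ref{prop:norm}.

If $c\le-3$, then $T>15-4a\ge15-8a$ by \eqref{eq:quintic}. Hence
\[
\Tr((x-2)^2)=T-4a+20<\min\left(2T+5,\ \frac{3T+25}2\right),
\]
and $x-2$ is a unit by Proposition~\ref{prop:trace}.
\end{proof}

\begin{prop}\label{prop:quintic}
No totally real quintic field satisfies \eqref{eq:D}.
\end{prop}

\begin{proof}
First let $a=0$. Then $-x$ is an equally good choice of $x$, and so Lemma~\ref{lemma:two} also gives $f(-2)=\pm1$. By \eqref{eq:quintic} we have $|g(2)+g(-2)|=|f(2)+f(-2)|\le2$. Thus $g=\pm1$ by \eqref{eq:values}, and then $c=0$, i.e.,
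\[
f=(X^3-X)(X^2-4)\pm1.
\]
But now $\Nr(x^2-2)=f(\sqrt2)f(-\sqrt2)=1-8=-7$, which contradicts Proposition~\ref{prop:norm}.

Hence $a=1$ or $2$, and $c\le-1$. In view of \eqref{eq:values}, the equation $6c+g(2)=\pm1$ leaves only
\[
c=-1\qquad\text{and}\qquad g=X^2+X-1\ \text{ or }\ g=2X^2-1.
\]
If $a=1$, then $f(-2)=-18+g(-2)$ equals $-17$ or $-11$, again contradicting Proposition~\ref{prop:norm}.

If $a=2$, then $q=X^2-2X-1$. For $g=2X^2-1$ we obtain the reducible polynomial
\[
f=(X^2-X-1)(X^3-X^2-2X+1).
\]
For $g=X^2+X-1$ we obtain $f=X^5-2X^4-2X^3+3X^2+2X-1$, with $f(-1)=-1$, $f'(-1)=3$, and $f''(-1)=-26$. Differentiating $f'/f$ then gives
\[
\Tr\left(\frac1{(x+1)^2}\right)=\frac{f'(-1)^2-f(-1)f''(-1)}{f(-1)^2}=-17,
\]
which is impossible in a totally real field.
\end{proof}

By Propositions~\ref{prop:units}, \ref{prop:quartic}, and \ref{prop:quintic}, a field $K\ne\Q,\Q(\sqrt5)$ of degree at most 5 that satisfies \eqref{eq:D} is cubic, and by Corollary~\ref{cor:cubic} it equals $\Q(\zeta_7+\zeta_7^{-1})$. This proves Theorem~\ref{thm:D}, and with it Theorem~\ref{thm:main} and Corollary~\ref{cor:odd}.

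\end{document}
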